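\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\setlist[enumerate,1]{left=0pt, label={\arabic*.}, ref=\arabic*}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Coskeletality of higher Segal sets]{A short proof of the coskeletality criterion for higher Segal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hackney's characterization of $d$-Segal sets by coskeletality follows from attaching the faces of a simplex one at a time, in decreasing order.
One argument gives both implications, for upper and lower conditions and for every $d\geq 0$.
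\end{abstract}

\maketitle

Coskeletality and the higher Segal conditions both say that a simplex can be reconstructed uniquely from faces of codimension one.
The former uses all of these faces, and the latter use only a few.
Nerves of categories are $2$-coskeletal, and $2$-Segal sets \cite{DK,GKT} are $3$-coskeletal \cite[Corollary 1.7]{BOORS}; in both cases there is a converse involving two low-dimensional conditions.\footnote{See the introduction of \cite{H} for references, including Stern's treatment of the case $d=2$.}
Answering a question of Stern, Hackney extended this to all $d \geq 0$ \cite[Theorem 25]{H}.
He showed that upper or lower $d$-Segal sets are $(d{+}1)$-coskeletal, and that for a $(d{+}2)$-coskeletal simplicial set either $d$-Segal condition need only be checked in dimensions $d+1$ and $d+2$.
We give a short, self-contained proof of this result, which is Theorem~\ref{thm main} below.

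The proof in \cite{H} begins with the lower condition for odd $d$, using a separate argument for each implication.
For the harder one, the missing faces of a simplex are constructed in two batches, and their pairwise compatibility is checked using auxiliary gapped sets and a further induction.
The other three kinds of Segal condition are reduced to this one through the path space criterion \cite[Proposition 2.7]{P} and two results comparing the coskeletality of a simplicial set with that of its d\'ecalages.
The smallest cases are treated separately, using degeneracies.

Here we factor the Segal map as a tower which first takes the boundary of a simplex and then forgets faces in increasing order.
The new observation is that \emph{each forgetful map in this tower is an identity or a base change of a composite in the tower one dimension lower} (Lemma~\ref{lem shift}).
Both implications then follow in a few lines, with no distinction between the four kinds of condition.
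The compatibility checks, d\'ecalage, and degeneracies are not needed.

Several ingredients are borrowed.
The notation for faces comes from \cite{H}, as does the plan of completing a collection on the leftmost gapped set to a full boundary.
The reduction to that gapped set is a form of Hackney's Wiggle Lemma, itself based on \cite[Lemma 3.9]{HL}; we reprove it as Lemma~\ref{lem wiggle}.
Attaching one face by a pullback (Lemma~\ref{lem one face}) is a standard device, familiar from Joyal's work with generalized horns \cite{J}.

\section{Simplicial conventions}

We write $[t,n]$ for the set of integers $i$ with $t\leq i\leq n$, which is empty if $t>n$, and we put $[n]=[0,n]$.
Fix a simplicial set $X$.
We evaluate it on any nonempty finite set $S$ of integers by means of the order isomorphism $S\cong[n]$, so that $X(S)=X_n$, and we take $X(\varnothing)$ to be a point.
For $i\in S$, let $S_i=S\setminus\{i\}$ and let $e_i\colon X(S)\to X(S_i)$ be restriction.
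As vertices keep their names, $e_ie_j=e_je_i$ whenever $i\neq j$.

\subsection{Compatible collections}

For $U\subset S$, let
\[
	M(U\subset S)=\Bigl\{ (f_i)\in\prod_{i\in U}X(S_i) \Bigm| e_if_j=e_jf_i \text{ for all } i\neq j \text{ in } U \Bigr\}
\]
be the set of \emph{compatible collections} indexed by $U$, and define
\[
	\rho(U\subset S)\colon X(S)\to M(U\subset S),\qquad F\mapsto (e_iF)_{i\in U}.
\]
Up to isomorphism, this map depends only on the order type of the pair $U\subset S$.
If $U\subset V\subset S$, there is a \emph{forgetful map} $M(V\subset S)\to M(U\subset S)$, whose composite with $\rho(V\subset S)$ is $\rho(U\subset S)$.

\begin{lemma}\label{lem one face}
Let $U\subset S$ and $t\in S\setminus U$.
If $\rho(U\subset S_t)$ is injective (resp.\ bijective), then so is the forgetful map $M(U\cup\{t\}\subset S)\to M(U\subset S)$.
\end{lemma}
\begin{proof}
If $(f_i)_{i\in U}$ is compatible, then so is its restriction $(e_tf_i)_{i\in U}$.
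To extend $(f_i)_{i\in U}$ to $U\cup\{t\}$ is to give $f_t\in X(S_t)$ with $e_if_t=e_tf_i$ for all $i\in U$.
In other words,
\[ \begin{tikzcd}[column sep=huge]
M(U\cup\{t\}\subset S) \arrow[r,"{(f_i)\mapsto f_t}"] \arrow[d] & X(S_t) \arrow[d,"{\rho(U\subset S_t)}"] \\
M(U\subset S) \arrow[r,"{(f_i)\mapsto (e_tf_i)}"'] & M(U\subset S_t)
\end{tikzcd} \]
is a pullback square.
\end{proof}

\subsection{Coskeletality}

An element of $M([n]\subset[n])$ is a map $\partial\Delta^n\to X$, and $\beta_n\coloneqq\rho([n]\subset[n])$ sends an $n$-simplex to its boundary.

\begin{definition}
The simplicial set $X$ is \emph{$p$-coskeletal} if $\beta_n$ is bijective for all $n>p$.
\end{definition}

\section{Background: Higher Segal conditions}

We use the same definition as \cite{H}, namely the formulation by gapped sets in \cite{HL}, which rests on Walde's work \cite{W}.
To handle its four cases together, we index them by integers $k\geq 0$ and $a,b\in\{0,1\}$, and set
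\[
	d=2k-1+a+b.
\]
The corresponding conditions are named as follows.
\[
\begin{array}{c|cccc}
(a,b) & (0,0) & (1,0) & (0,1) & (1,1) \\ \hline
\text{condition} & \text{lower } (2k{-}1) & \text{lower } 2k & \text{upper } 2k & \text{upper } (2k{+}1)
\end{array}
\]
A choice of $d\geq 0$ and of `upper' or `lower' determines exactly one triple $(k,a,b)$.
\emph{We fix such a choice for the rest of the paper.}

Call $J\subset[n]$ \emph{admissible} if it has $k+1$ elements, contains no two consecutive integers, and lies in $[a,n-b]$.
These are the gapped sets of size $k+1$ which avoid $0$ if $a=1$ and avoid $n$ if $b=1$.
They are proper subsets, since $d\geq0$.

\begin{definition}[Higher Segal conditions]\label{def segal}
The \emph{Segal condition in dimension $n$} is that $\rho(J\subset[n])$ is bijective for every admissible $J\subset[n]$.
According to our fixed choice, $X$ is called upper or lower \emph{$d$-Segal} if this holds for all $n$, and upper or lower \emph{$d$-critical} if it holds for $n=d+1$ and $n=d+2$.
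\end{definition}

\begin{remark}
In \cite{H,HL} one asks that the cube $V\mapsto X(S\setminus V)$, where $V\subset J\subset S=[n]$, be cartesian.
This is the same requirement (see also \cite[Remark 3.8]{HL}).
Indeed, a point of the limit over nonempty $V$ is determined by its components $f_i$ at singletons, and elements $f_i\in X(S_i)$ define such a point exactly when they are compatible.
So this limit is $M(J\subset S)$.
\end{remark}

An admissible set $\{j_0<\dots<j_k\}\subset[n]$ satisfies $j_r\geq a+2r$ for all $r$.
Hence admissible sets exist precisely when $a+2k\leq n-b$, that is, when $n\geq d+1$.
The leftmost one does not depend on $n$, and we write
\[
	I=\{a,a+2,\dots,a+2k\},\qquad \sigma_n=\rho(I\subset[n])\quad (n\geq d+1).
\]
The following version of \cite[Lemma 11]{H} says that it is enough to consider $I$.

\begin{lemma}[Wiggling]\label{lem wiggle}
If $\sigma_n$ is bijective for all $n\geq d+1$, then $X$ satisfies the Segal condition in every dimension.
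\end{lemma}
\begin{proof}
Let $J=\{j_0<\dots<j_k\}\subset S=[n]$ be admissible.
We show that $\rho(J\subset S)$ is bijective by induction on the sum of the elements of $J$, for all $n$ at once.
The case $J=I$ is the hypothesis.
Otherwise, let $r$ be least with $j\coloneqq j_r>a+2r$.
Form $K$ from $J$ by subtracting $1$ from $j_r$, and form $L$ from $J$ by subtracting $1$ from each of $j_r,\dots,j_k$.
By the choice of $r$, both $K\subset[n]$ and $L\subset[n-1]$ are admissible.
They have smaller sums than $J$, so $\rho(K\subset S)$ and $\rho(L\subset[n-1])$ are bijective.

Now $J\cup K=J\sqcup\{j-1\}=K\sqcup\{j\}$, and the pairs $J\subset S_{j-1}$ and $K\subset S_j$ are both isomorphic to $L\subset[n-1]$.
By Lemma~\ref{lem one face}, the forgetful maps
\[
	M(J\subset S)\longleftarrow M(J\cup K\subset S)\longrightarrow M(K\subset S)
\]
are bijective.
They commute with the maps from $X(S)$, so $\rho(J\subset S)$ is bijective because $\rho(K\subset S)$ is.
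\end{proof}

\section{The tower of faces}

For $n\geq d+1$ and $0\leq t\leq n+1$, put
\[
	M_n^t=M\bigl(I\cup[t,n]\subset[n]\bigr),\qquad
	\rho_n^t=\rho\bigl(I\cup[t,n]\subset[n]\bigr).
\]
Then $\rho_n^0=\beta_n$ and $\rho_n^{n+1}=\sigma_n$.
The forgetful maps thus give a factorization
\[
	X_n\xrightarrow{\ \beta_n\ } M_n^0\longrightarrow M_n^1\longrightarrow\cdots\longrightarrow M_n^{n+1}
\]
of $\sigma_n$, in which the composite $X_n\to M_n^t$ is $\rho_n^t$.
We call this the \emph{tower in dimension $n$}, and say that it \emph{collapses} if all of its maps, including $\beta_n$, are bijective.

\begin{lemma}\label{lem shift}
Let $n\geq d+2$ and $0\leq t\leq n$.
If $\rho_{n-1}^t$ is injective (resp.\ bijective), then so is $M_n^t\to M_n^{t+1}$.
\end{lemma}
\begin{proof}
If $t\in I$, the map is an identity.
Otherwise $t$ lies outside $U=I\cup[t+1,n]$, and the map is $M(U\cup\{t\}\subset[n])\to M(U\subset[n])$.
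The order isomorphism $[n]\setminus\{t\}\to[n-1]$ fixes the elements below $t$ and carries $[t+1,n]$ onto $[t,n-1]$.
It therefore carries $U$ onto
\[
	(I\cap[0,t-1])\cup[t,n-1]=I\cup[t,n-1],
\]
where the equality holds because $I\subset[n-1]$.
So $\rho(U\subset[n]\setminus\{t\})$ is isomorphic to $\rho_{n-1}^t$, and Lemma~\ref{lem one face} applies.
\end{proof}

\begin{proposition}\label{prop collapse}
Let $n\geq d+2$.
The tower in dimension $n$ collapses if either
\begin{enumerate}
\item $\sigma_{n-1}$ and $\sigma_n$ are bijective, or \label{item start}
\item the tower in dimension $n-1$ collapses and $\beta_n$ is bijective. \label{item step}
\end{enumerate}
\end{proposition}
\begin{proof}
Assume \eqref{item start}.
Each $\rho_{n-1}^t$ is injective, since following it by a forgetful map gives $\sigma_{n-1}$.
Likewise $\beta_n$ is injective because $\sigma_n$ is.
By Lemma~\ref{lem shift}, the tower in dimension $n$ consists of injections.
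Their composite $\sigma_n$ is surjective, so they are all bijections.

Assume \eqref{item step}.
Then each $\rho_{n-1}^t$ is bijective, and by Lemma~\ref{lem shift} so is each map $M_n^t\to M_n^{t+1}$.
The remaining map in the tower is $\beta_n$.
\end{proof}

\begin{theorem}[Hackney]\label{thm main}
The following hold for every simplicial set $X$ and every $d\geq0$.
\begin{enumerate}
\item If $X$ is upper (resp.\ lower) $d$-critical and $(d{+}2)$-coskeletal, then $X$ is upper (resp.\ lower) $d$-Segal. \label{item to segal}
\item If $X$ is upper $d$-Segal or lower $d$-Segal, then $X$ is $(d{+}1)$-coskeletal. \label{item to cosk}
\end{enumerate}
\end{theorem}
\begin{proof}
In \eqref{item to segal}, the maps $\sigma_{d+1}$ and $\sigma_{d+2}$ are bijective, so the tower in dimension $d+2$ collapses by Proposition~\ref{prop collapse}\eqref{item start}.
Since $\beta_n$ is bijective for $n>d+2$, induction with Proposition~\ref{prop collapse}\eqref{item step} shows that all higher towers collapse as well.
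Hence $\sigma_n$ is bijective for all $n\geq d+1$, and Lemma~\ref{lem wiggle} applies.

In \eqref{item to cosk}, Proposition~\ref{prop collapse}\eqref{item start} applies to every $n\geq d+2$.
In particular $\beta_n$ is bijective for these $n$.
\end{proof}

\begin{remark}
Only face maps were used, so Theorem~\ref{thm main} also holds for semisimplicial sets.
Higher Segal semisimplicial sets which admit no degeneracies arise from solutions of polygon equations \cite{MM}.
\end{remark}

\begin{remark}\label{rmk spaces}
Theorem~\ref{thm main} fails for simplicial spaces \cite[Remark 26]{H}, but the tower gives a substitute when every $X_n$ is an $m$-truncated space, for a fixed $m\geq0$.
Let $M(U\subset S)$ now be the space of maps $\bigcup_{i\in U}\Delta^{S_i}\to X$, which is $m$-truncated as a limit of values of $X$, and read `equivalence' for `bijection'.
The square in Lemma~\ref{lem one face} is still a pullback, since it comes from a pushout of simplicial sets along monomorphisms.
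So Lemma~\ref{lem wiggle} and Proposition~\ref{prop collapse}\eqref{item step} are unchanged, and for $n\geq d+2$ the map $M_n^t\to M_n^{t+1}$ is still an identity or a base change of $\rho_{n-1}^t$.

Only Proposition~\ref{prop collapse}\eqref{item start} needs replacing.
If $gf$ is an equivalence and $g$ is $r$-truncated with $r\geq-1$, then $f$ is $(r{-}1)$-truncated, because its fibers are path spaces in fibers of $g$.
Apply this with $f=\rho_n^t$ and $g\colon M_n^t\to M_n^{n+1}$.
By induction on $j\geq0$, if $\sigma_{d+1},\dots,\sigma_{d+1+j}$ are equivalences, then every $\rho_{d+1+j}^t$ is $\max(m-1-j,-2)$-truncated.
For $j\geq m+1$ this says that the tower in dimension $d+1+j$ collapses.
Consequently, if $X$ is upper or lower $d$-Segal, it is $(d{+}m{+}1)$-coskeletal.
If $X$ is $(d{+}m{+}2)$-coskeletal and satisfies the Segal condition in dimensions $d+1,\dots,d+m+2$, it does so in every dimension.
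The case $m=0$ is Theorem~\ref{thm main}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BOORS}
J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli, and C.~I. Scheimbauer, \emph{2-Segal sets and the Waldhausen construction}, Topology Appl. \textbf{235} (2018), 445--484.

\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Mathematics, vol. 2244, Springer, Cham, 2019.

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: Basic theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem{H}
P.~Hackney, \emph{Coskeletality and the higher Segal conditions}, 2026, arXiv:2607.24476.

\bibitem{HL}
P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, 2025, arXiv:2507.05437.

\bibitem{J}
A.~Joyal, \emph{The theory of quasi-categories and its applications}, lecture notes, Centre de Recerca Matem\`atica, Barcelona, 2008.

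\bibitem{MM}
S.~M. Mihalache and T.~Mochida, \emph{Cohomology for solutions of polygon equations}, 2026, arXiv:2608.17263.

\bibitem{P}
T.~Poguntke, \emph{Higher Segal structures in algebraic $K$-theory}, 2017, arXiv:1709.06510.

\bibitem{W}
T.~Walde, \emph{Higher Segal spaces via higher excision}, 2019, arXiv:1906.10619.

\end{thebibliography}

\end{document}
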